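\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dW}{\mathsf{W}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ent}{in}
\DeclareMathOperator{\out}{out}

\begin{document}

\title{The nonfacet problem for convex polytopes is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

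\begin{abstract}
A convex $d$-polytope is a nonfacet, in the sense of Perles and Shephard, if no convex $(d+1)$-polytope has all its facets combinatorially equivalent to it. Various sufficient conditions have been found since 1967. We show that in every sufficiently large fixed dimension no algorithm recognizes the nonfacets.

To each odd prime $n$ we attach a $d$-polytope which is a nonfacet exactly when a fixed Turing machine runs forever on $n$. The computation is drawn on a three-dimensional face figure, and a private multiparty protocol makes it invisible from any single facet.
\end{abstract}
\maketitle

\section{Introduction}

A convex polytope is \emph{equifacetted} if all its facets have the same combinatorial type. Regular, simplicial and cubical polytopes are examples. Perles and Shephard ask in \cite{PS} which $d$-polytopes occur as the facet type of an equifacetted $(d+1)$-polytope. Those which do not occur are the \emph{nonfacets}. For $d=2$ Euler's formula gives the answer: the nonfacets are the polygons with at least six sides.

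In higher dimensions there are only partial answers. Perles and Shephard obtain nonfacets from inequalities for angle sums. Barnette finds in \cite{Bar} a simple $4$-dimensional nonfacet. Schulte constructs in \cite{Sch85} nonfacets of dimension $3$ whose combinatorial copies do not even tile $\R^3$ face-to-face, and Kalai proves in \cite{Kal} the corresponding statement for the $5$-dimensional crosspolytope. Pasini excludes the truncated icosahedron in \cite{Pas}. Castillo, Pineda-Villavicencio and Samper study prisms over simplices in \cite{CPS}. The survey \cite{Sch10} contains further results, and records the long-standing question whether the icosahedron is a nonfacet.

Combinatorial types of polytopes can be listed by Tarski's algorithm \cite[Section~5.5]{Gr}, so the facet types of equifacetted polytopes form a recursively enumerable set. A complete system of effectively checkable obstructions would therefore give an algorithm for the problem of Perles and Shephard.

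We show that no such algorithm exists, even if the dimension $d$ is fixed, provided that it is large enough (Theorem~\ref{T:main}). The closest earlier result that we know is in \cite{Flag}: in each dimension at least $177$, it is undecidable whether some polytope satisfies a given system of affine equations in the flag numbers. Such equations count chains of faces, whereas here each facet must have one prescribed type.

The proof has three ingredients. The first is a polytope with a distinguished face whose figure is a pentagon. Around this face, an equifacetted polytope displays a sphere tiled by colored pentagons. The use of Euler's formula on a face figure as an obstruction is classical, see \cite{Sch85}. The second is the simulation of Turing machines by the tiles of Wang \cite{Wang,Rob}. A facet can always be glued to its mirror image, so we cannot forbid errors in the simulation. A curvature count shows instead that some computation is free of errors.

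The third ingredient gives all facets the same type. We superimpose many tilings of the sphere, in such a way that every pentagon receives the same multiset of tiles. Greenfeld and Tao also reduce the number of tiles by stacking layers, in a different setting \cite{GT}. Our layers are the executions of a variant of the private protocol of Feige, Kilian and Naor \cite{FKN}. The idea of certifying a statement by consistent views of such a protocol is due to Ishai, Kushilevitz, Ostrovsky and Sahai \cite{IKOS}.

The dimension that we obtain is very large. The method says nothing about $d=3$, and in particular nothing about the icosahedron.

\section{Basic concepts}

All polytopes are convex, and \emph{isomorphic} means combinatorially equivalent. We refer to \cite{Gr} for the standard facts. The empty set counts as a simplex and as a proper face. If $H$ is a face of $Q$, the faces containing $H$ form the face lattice of a polytope $Q/H$ of dimension $\dim Q-\dim H-1$, the \emph{face figure}.

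The \emph{join} $P*Q$ has dimension $\dim P+\dim Q+1$, and its faces are the joins of a face of $P$ with a face of $Q$. The \emph{free sum} $P\oplus Q=\conv(P\times0\cup0\times Q)$ is defined when both polytopes have the origin in their interior. It has dimension $\dim P+\dim Q$, and its proper faces are the joins of a proper face of $P$ with a proper face of $Q$.

The \emph{excess} $\ex P$ is the number of vertices of $P$ minus $\dim P+1$. It is the dimension of the space of affine dependences of the vertices. Hence it vanishes exactly for simplices, is additive under joins, and does not increase on passing to a face.

Let $P$ have the origin in its interior. Its gauge $\|\cdot\|_P$ is a convex function whose maximal domains of linearity are the cones over the facets. Let $x$ lie in the relative interior of a proper face of positive dimension. For small $\varepsilon>0$, the face fan of $\conv(P\cup\{(1+\varepsilon)x\})$ is the stellar subdivision at $x$ of the face fan of $P$, see \cite{ES}. We always perform stellar subdivisions of polytopes in this way.

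\begin{definition}
Let $\Pi$ be a pentagon with corners $C,B_1,B_2,A,B_3$ in cyclic order. Its sides are numbered
\[
1=CB_1,\qquad 2=B_1B_2,\qquad 3=B_2A,\qquad 4=AB_3,\qquad 5=B_3C.
\]
A \emph{tile} is a coloring of the ten half-sides of $\Pi$. A \emph{pentagonal sphere} is a $3$-polytope together with an isomorphism, of either orientation, from each of its $2$-faces to $\Pi$. These $2$-faces are called \emph{cells}. A \emph{tiling} assigns a tile to each cell, so that each half-edge receives the same color from its two cells.
\end{definition}

A \emph{Wang tile} is a unit square $t$ with colors $t_\dS,t_\dE,t_\dN,t_\dW$ on its south, east, north and west sides. We write $\bar\delta$ for the direction opposite to $\delta$. Given a special color $\#$, a \emph{framed rectangle} is a finite rectangular array of Wang tiles in which adjacent colors agree and $\#$ occurs exactly on the outer boundary. We use the simulation of Turing machines in the following form.

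\begin{lemma}\label{L:Wang}
Let $K$ be a recursively enumerable set of positive integers. There are a finite set $T$ of Wang tiles and distinct $t_0,t_1,t_2\in T$ with these properties.
\begin{itemize}
\item[(T1)] The only $t\in T$ with $t_\dS=t_\dW=\#$ is $t_0$.
\item[(T2)] If $t_\dE=t'_\dW\ne\#$, then $t_\delta=\#\Leftrightarrow t'_\delta=\#$ for $\delta=\dS,\dN$. If $t_\dN=t'_\dS\ne\#$, then the same holds for $\delta=\dE,\dW$.
\item[(T3)] The bottom row of every framed rectangle begins with $t_0t_1^{m-1}t_2$ for some $m\ge1$, its \emph{argument}, and $t_0,t_1,t_2$ occur nowhere else in the rectangle. The set of arguments of framed rectangles is $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a Turing machine with a one-sided tape which, started on $m+1$ nonblank cells, halts if and only if $m\in K$. In the usual simulation \cite{Rob}, a row of Wang tiles turns the configuration written on its lower edge into the next one. Add tiles for a bottom row, which writes an initial configuration followed by any positive number of blanks, and for a top row, which reads a halting configuration. To obtain (T2), record in each east or west color other than $\#$ whether its row is first, last or neither, and do likewise with the north and south colors for columns.
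\end{proof}

\section{Polytopes from families of tiles}

In this section the colors of tiles are $1,\dots,q$, and $G\subset\R^g$ is a simplicial polytope of dimension $g\ge2$ which is not a simplex and has the origin in its interior.

Divide each side of $\Pi$ into $4q+2$ segments and join all boundary vertices to a central vertex. Call this triangulation $D$. The \emph{ports} of $D$ are the boundary vertices at even distance from the corners, measured along the boundary. No two ports are adjacent. A tile \emph{marks} the five corners and, on each half-side of color $i$, the port at distance $2i$ from the corner.

\begin{definition}
Let $\tau=(\tau_F)$ be a family of tiles indexed by the facets $F$ of $G$. The simplicial complex $D(\tau)$ is obtained from the join $\partial G*D$ by stellar subdivision of each simplex $F*x$ such that $\tau_F$ marks $x$. The new vertex is denoted by $x_F$.
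\end{definition}

No simplex contains two of the simplices $F*x$, so the order of the subdivisions is irrelevant. The following facts are immediate from the definition.
\begin{itemize}
\item[(D1)] The link of $F$ in $D(\tau)$ is $D$, with $x_F$ in place of each $x$ marked by $\tau_F$.
\item[(D2)] Each vertex of $D$ is adjacent in $D(\tau)$ to all vertices of $G$. A vertex $x_F$ is not adjacent to the vertices of $G$ outside $F$.
\end{itemize}

Let $S\subset\R^3$ be a pentagonal sphere with the origin in its interior, and subdivide each cell as $D$. For a proper face $e$ of $S$ put $Z_e=\R^g\times\cone(e)$, where $\cone(\emptyset)=\{0\}$.

\begin{lemma}\label{L:blocks}
Let a set $U_F$ of ports of $S$ be given for each facet $F$ of $G$. There is a simplicial polytope $M\subset\R^g\times\R^3$, with the origin in its interior, such that the following hold with $M_e=M\cap Z_e$.
\begin{enumerate}
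\item Each facet of $M$ lies in $Z_f$ for exactly one cell $f$.
\item Let $f$ be a cell such that $U_F\cap f$ is the set marked by $\tau_F$, for each $F$. Then the faces of $M_f$ are the simplices of a copy of $D(\tau)$ and the polytopes $M_e$, where $e$ is a face of $f$. Moreover $M_\emptyset=G$ and $\dim M_e=g+1+\dim e$. The vertices of $M_e$ are those of $G$ and the vertices $x$ and $x_F$ of $D(\tau)$ with $x\in e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $G\oplus S$. Perform stellar subdivisions at the cells of $S$, and then repeatedly along its edges, until each cell is subdivided as $D$. Then subdivide all $F*x$ with $x\in U_F$. The resulting polytope $M$ is simplicial, and its face fan refines that of $G\oplus S$. This gives (1). The proper faces of $G$ are not subdivided, so $M_\emptyset=G$.

The proper faces of $M$ contained in $Z_f$ form the complex $D(\tau)$. The faces of $M\cap Z_f$ are the intersections of a face of $M$ with a face $Z_e$ of $Z_f$. A proper face $Y$ of $M$ lies in some $Z_{f'}$, of which $Z_{f'}\cap Z_e$ is a face. Hence $Y\cap Z_e$ is a face of $Y$. This gives the list in (2). Finally, $x$ and $x_F$ project to the ray through $x$ in $\R^3$, so they lie in $Z_e$ exactly when $x\in e$.
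\end{proof}

Thus the combinatorial type of $M_f$ depends only on $\tau$. We denote it by $W(\tau)$, and we write $W_e$ for the faces $M_e$. It is defined for every $\tau$: take for $S$ a dodecahedron and use the ports of one cell only. If $\gamma$ is a combinatorial automorphism of $G$, then $\tau$ and $(\tau_{\gamma F})_F$ give isomorphic polytopes.

\begin{definition}
For $d\ge 2g+6$, let $P_d(\tau)$ be the $d$-polytope $W(\tau)*\Delta$, where $\Delta$ is a simplex with $d-g-3$ vertices.
\end{definition}

\begin{lemma}\label{L:necessary}
If $P_d(\tau)$ is the facet type of an equifacetted polytope, then some pentagonal sphere has a tiling by tiles of the family $\tau$.
\end{lemma}

\begin{proof}
For a corner $u$ of $\Pi$, the face $W_u$ has dimension $g+1$ and at least two vertices outside $G$. So $\ex W_e>\ex G>0$ for all nonempty $e$. It follows that $G*\Delta$ is the only face of $P_d(\tau)$ with dimension $d-3$ and excess $\ex G$. The faces containing it are the $W_e*\Delta$, so its face figure is $\Pi$.

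Let $Q$ be equifacetted with facet type $P_d(\tau)$, and let $H$ be a face of $Q$ isomorphic to $G*\Delta$. For each facet of $Q$ containing $H$, choose an isomorphism to $P_d(\tau)$. It must send $H$ to $G*\Delta$. These isomorphisms make $Q/H$ a pentagonal sphere.

Fix a facet $E$ of $H$ which is a simplex. Each chosen isomorphism sends $E$ to $F*\Delta$ for some facet $F$ of $G$. We assign $\tau_F$ to the corresponding cell.

An edge of $Q/H$ is a $(d-1)$-face $R$ of $Q$ containing $H$. The figure $R/E$ is a polygon, and $H$ is one of its vertices. The two edges at this vertex are the facets of $R$ containing $H$, that is, the ends of our edge in $Q/H$. By (D1), the other vertices form a path of faces $E*y_0,\dots,E*y_{4q+2}$, where the $y_i$ are vertices of $Q$. In either facet containing $R$, this path corresponds to a side of $D$. By (D2), its $i$th vertex is marked by the tile exactly when $y_i$ is nonadjacent to some vertex of $H$. This condition depends only on $R$, $H$ and $E$. Therefore both cells mark the same ports on the edge, and we have a tiling.
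\end{proof}

\begin{lemma}\label{L:sufficient}
Let $S$ be a pentagonal sphere, and let a combinatorial automorphism $\gamma_f$ of $G$ be given for each cell $f$. Assume that $f\mapsto\tau_{\gamma_fF}$ is a tiling for each facet $F$ of $G$. Then $P_d(\tau)$ is the facet type of an equifacetted polytope.
\end{lemma}

\begin{proof}
Let $U_F$ be the set of ports marked by the tiling attached to $F$, and take $M$ from Lemma~\ref{L:blocks}. Every $M_f$, for a cell $f$, is isomorphic to $W(\tau)$. Put $k=g+3$ and realize $M*M$ as
\[
J=\conv\bigl(M\times\{0\}\times\{1\}\ \cup\ \{0\}\times M\times\{-1\}\bigr)\subset\R^k\times\R^k\times\R .
\]
The origin is interior to $J$. With $\pr\colon\R^k\to\R^3$ the projection, let $Q$ be the polytope
\[
\|(x,x',t)\|_J+\|\pr x\|_S+\|\pr x'\|_S\le1 .
\]
A sum of convex functions is affine on a convex set exactly when each term is. So the cones over the facets of $Q$ are the full-dimensional intersections of a cone over a facet of $J$ with a set $Z_f\times Z_{f'}\times\R$.

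The facets of $J$ are $M*Y$ and $Y*M$, where $Y$ is a facet of $M$. For $M*Y$, a full-dimensional intersection requires $Y\subset Z_{f'}$, and it is then the cone over $M_f*Y$. The other case is symmetric. Since $Y$ is a simplex with $k$ vertices, all facets of $Q$ are isomorphic to $P_{2k}(\tau)$. For $d>2k$ take iterated bipyramids over $Q$.
\end{proof}

\section{Pentagonal tiles from Wang tiles}

Lemma~\ref{L:necessary} produces one tiling, while Lemma~\ref{L:sufficient} requires a family of tilings which looks the same from every cell. We now build tiles for which the first leads to the second.

The next lemma adapts the protocol of \cite{FKN} to a cycle of three or four parties. Party $i$ holds $x_i$ and shares a message $y_i$ with party $i+1$. Together they verify that $x\in R$, and no party learns anything else.

\begin{lemma}\label{L:private}
Let $X$ be a nonempty finite set, let $k\in\{3,4\}$, and let $R\subset X^k$. There are nonempty finite sets $Y$ and $\Omega$, and sets $Y_i(x)\subset Y^2$ for $i\in\Z/k$ and $x\in X$, with these properties.
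\begin{enumerate}
\item If $(y_{i-1},y_i)\in Y_i(x_i)$ for all $i\in\Z/k$, then $(x_1,\dots,x_k)\in R$.
\item For each $(x_1,\dots,x_k)\in R$ there is a map $(y_1,\dots,y_k)\colon\Omega\to Y^k$ such that, under the uniform distribution on $\Omega$, each pair $(y_{i-1},y_i)$ is uniformly distributed on $Y_i(x_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=4$. Identify $X$ with a cyclic group, and let $\chi\colon X^4\to\Z/2$ be the indicator function of $R$. The messages have the form
\[
y_1=(a,h,p),\qquad y_2=(b,h,p),\qquad y_3=(b',z,\beta),\qquad y_4=(a',h'),
\]
where $a,b,a',b'\in X$, $p,z\in X^3$, $\beta\in\Z/2$, and $h,h'\colon X^3\to\Z/2$. The four sets are defined by the following conditions.
\begin{align*}
Y_1(x_1):&\quad (h'-h)\bigl(p+(u,v,v')\bigr)=\chi(x_1,a-v,u,a'-v')\ \text{ for all $u,v,v'\in X$.}\\
Y_2(x_2):&\quad\text{both messages contain the same $h$ and $p$, and $a-b=x_2$.}\\
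Y_3(x_3):&\quad z=p+(x_3,b,b')\ \text{ and }\ \beta=h(z).\\
Y_4(x_4):&\quad a'-b'=x_4\ \text{ and }\ h'(z)=\beta+1.
\end{align*}
Together they give $1=(h'-h)(z)=\chi(x_1,x_2,x_3,x_4)$, which proves (1).

Let $\Omega$ be the set of all $(b,b',h,p)$. Given a point of $R$, the conditions determine $a,a',z,\beta,h'$ and are then all satisfied. The four sets $Y_i(x_i)$ are freely parametrized by $(a,a',h,p)$, $(b,h,p)$, $(b,b',h,p)$ and $(b',z,h')$ respectively. The first three tuples are clearly uniform. So is the last, because $(b,b',h,p)\mapsto(b,b',h',z)$ is a bijection. This proves (2).

For $k=3$, apply the above to $\{(x_1,0,x_2,x_3)\mid(x_1,x_2,x_3)\in R\}$. The condition $Y_2(0)$ says that $y_1=y_2$, so the second party can be deleted.
\end{proof}

From now on $K$ is a fixed set of odd primes which is recursively enumerable but not recursive, and $T$ is given by Lemma~\ref{L:Wang}. Let $I=\{1,\dots,88\}$; its elements are called \emph{channels}. The set of \emph{labels} is
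\[
\Lambda=\bigl(T\times I\times\{\dS,\dE,\dN,\dW\}\bigr)\sqcup\{\text{blank}\},
\]
which we identify in any way with a cyclic group. For $t\in\{t_0,t_1,t_2\}$ put
\[
\out(t,\delta)=\begin{cases}4&\text{if $(t,\delta)$ is one of $(t_0,\dS)$, $(t_1,\dS)$, $(t_1,\dN)$, $(t_2,\dN)$,}\\ 5&\text{otherwise.}\end{cases}
\]

An \emph{input} is a triple $x=(a,\xi,\sigma)$, where $a=(a_1,a_2,a_3)$ consists of three distinct elements of $\{1,2,3,4\}$, where $\xi=(\xi_1,\xi_2,\xi_3)\in\Lambda^3$, and where $\sigma$ maps each channel to a set of sides of $\Pi$. Let $X$ be the set of inputs. We distinguish several inputs by upper indices.

Let $R_B\subset X^3$ consist of the $(x^1,x^2,x^3)$ which satisfy the following conditions, where $\lambda=\xi^1_1+\xi^2_2$ and $\lambda'=\xi^1_2+\xi^2_1$.
\begin{itemize}
\item[(B1)] $\xi^2_2=\xi^3_3$.
\item[(B2)] If $\lambda=(t,c,\delta)$ and $t_\delta\ne\#$, then $\lambda'=(t',c,\bar\delta)$ for some $t'$ with $t'_{\bar\delta}=t_\delta$.
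\item[(B3)] $a^3_1=a^2_3$ if and only if $\lambda=(t_0,c,\dS)$ for some $c$.
\end{itemize}
Let $R_C\subset X^4$ consist of the $(x^i)_{i\in\Z/4}$ which satisfy one of the following conditions, where $\mu_i=\xi^i_1+\xi^{i-1}_3$.
\begin{itemize}
\item[(C1)] All $\mu_i$ are blank.
\item[(C2)] There are $t$, $c$, and a cyclic shift $(\delta_i)$ of $(\dS,\dE,\dN,\dW)$, such that $\mu_i=(t,c,\delta_i)$ for all $i$. If $t\in\{t_0,t_1,t_2\}$, then moreover $\out(t,\delta_i)\in\sigma^i(c)$ for all $i$.
\end{itemize}
Lemma~\ref{L:private} gives sets $Y^B_i(x)$, $\Omega_B$ for $R_B$, and $Y^C_i(x)$, $\Omega_C$ for $R_C$.

\begin{definition}\label{D:tiles}
A \emph{view} consists of an input $x=(a,\xi,\sigma)$, an element $r\in\Z/4$, and a pair attached to each corner of $\Pi$. The pair at $B_i$ belongs to $Y_i^B(x)$, the pair at $C$ belongs to $Y^C_r(x)$, and the pair at $A$ is $((a_1,a_2),(a_2,a_3))$.

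Given $n\ge1$, a view $w$, and $s\in(\Z/n)^I$, we define a tile $[w,s]$. The color of the half of side $i$ at a corner $u$ is the following list.
\begin{enumerate}
\item The letter $A$, $B$ or $C$ of $u$, without index.
\item One entry of the pair at $u$: the first if $i$ is the lower-numbered side at $u$, and the second otherwise.
\item If $u=C$, the element $r$ for $i=1$ and the element $r+1$ for $i=5$.
\item The set $\{(c,s_c)\mid i\in\sigma(c)\}$ if $i\ne4$, and $\{(c,s_c+1)\mid 4\in\sigma(c)\}$ if $i=4$.
\end{enumerate}
The set of these tiles is denoted by $\cT_n$.
\end{definition}

\begin{remark}
The four cells around a vertex $C$ represent one Wang tile. Its name is a sum of entries held by different cells, so a single cell does not know it. Condition (B3) starts a computation at each vertex $A$ of degree $3$. Only item (4) depends on $n$. It measures the argument of the computation modulo $n$, and this is what keeps the dimension fixed.
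\end{remark}

\begin{lemma}\label{L:sound}
If a pentagonal sphere has a tiling by $\cT_n$, then $n$ divides $2m$ for some $m\in K$.
\end{lemma}

\begin{proof}
By item (1) of Definition~\ref{D:tiles}, each vertex has a type $A$, $B$ or $C$. Call an edge \emph{folded} if its two cells identify it with the same side of $\Pi$ in the same direction. An edge which is not folded joins side $1$ to side $5$, side $3$ to side $4$, or side $2$ to side $2$ reversed. For a cell $f$, let $\iota f$, $\alpha f$ and $\rho f$ be the cells across its sides $2$, $4$ and $5$. Consider a vertex of degree $k\ge3$ with $\varphi$ folded edges.

\emph{Type $B$.} Suppose that $k=3$. The two sides at a corner $B_i$ lead to vertices of different types, so the vertex has one neighbor of each type. Hence its cells are $f_1,f_2,f_3$, where it is the corner $B_i$ of $f_i$, and $\varphi=0$. By item (2) and Lemma~\ref{L:private}, the inputs of $f_1,f_2,f_3$ form a point of $R_B$. We call $\lambda$ the label of the vertex. If its neighbor of type $B$ also has degree $3$, that neighbor has label $\lambda'$. Note also that
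\begin{equation}\label{E:alpha}
\alpha f_3=\iota\rho f_3 .
\end{equation}

\emph{Type $C$.} The orientation of the cells changes exactly at folded edges, so $\varphi$ is even. By item (3), $k$ is even. If $k=4$ and $\varphi=0$, then $\rho$ permutes the four cells cyclically and increases $r$ by one, and their inputs form a point of $R_C$.

\emph{Type $A$.} Again $\varphi$ is even. If $\varphi=0$, then $\alpha$ permutes the cells cyclically, and their triples $a$ are the consecutive triples of a cyclic word of length $k$. Then $k\ne5$, since such a word would need five distinct letters. If $k=3$, then $\varphi=0$. Indeed, otherwise two cells have triples $(a_1,a_2,a_3)$ and $(a_2,a_3,a_4)$, and the triple of the third begins with $(a_1,a_2)$ and ends with $(a_3,a_4)$, although $a_2\ne a_3$.

Call a vertex \emph{regular} if it has type $B$ and $k=3$, or type $A$ or $C$ with $k\le4$ and $\varphi=0$. A \emph{start} is an edge at a vertex of type $A$ and degree $3$. By (B3), if the other end of a start is regular, then its label has the form $(t_0,c,\dS)$.

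\begin{claim}\label{C:count}
There are more starts than edges joining a regular vertex to an irregular one.
\end{claim}

\begin{proof}[Proof of Claim~\ref{C:count}]
Put $\kappa=4k-12$ at vertices of type $B$, and $\kappa=3k-12$ at the others. The coefficients of $k$ add up to $18$ over the corners of each cell, so Euler's formula gives $\sum\kappa=-24$. We have $\kappa=-3$ at the vertices of type $A$ and degree $3$, and $\kappa=0$ at all other regular vertices. So the number of starts is $24+\sum'\kappa$, where $\sum'$ is the sum over irregular vertices.

Both ends of a folded edge are irregular. Hence an irregular vertex has at most $k-\varphi$ regular neighbors. If it has type $B$, then $k\ge4$, so $k-\varphi\le\kappa-\varphi$. If it has type $A$ or $C$, then $k+\varphi\ge6$ by the discussion above, so $k-\varphi\le\kappa+\varphi$. Every edge has an end of type $B$, so the terms $\pm\varphi$ have a nonpositive sum. The number of edges in question is thus at most $\sum'\kappa$.
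\end{proof}

Call a regular vertex \emph{active} if it has type $B$ and a nonblank label, or type $C$ and satisfies (C2). An active vertex $z$ of type $C$ carries a pair $(t,c)$. Let $f^\delta(z)$ be its cell with $\mu_i=(t,c,\delta)$, and let $p^\delta(z)$ be the corner $B_1$ of that cell. If $p^\delta(z)$ is regular, then its label is $(t,c,\delta)$, by (B1).

Put $\ent(t)=\dW$ if $t_\dS=\#$ and $t\ne t_0$, and $\ent(t)=\dS$ otherwise. We define the \emph{parent} of an active vertex. For $z$ as above it is $p^{\ent(t)}(z)$. For a vertex of type $B$ with label $(t,c,\delta)$, it is the neighbor of type $C$ if $\delta\ne\ent(t)$, and the neighbor of type $B$ if $\delta=\ent(t)$ and $t\ne t_0$. A vertex with label $(t_0,c,\dS)$ has no parent.

Consider a start, and let $p$ be its end of type $B$. If $p$ is regular, the \emph{territory} of the start is the set of active vertices from which $p$ is reached by taking parents zero or more times. Since $p$ has no parent and lies on only one start, the territories are disjoint. Say that the start is \emph{blocked} if $p$ is irregular, or if some vertex of its territory has an irregular neighbor. Each blocked start yields an edge from a regular vertex to an irregular one: the start itself in the first case, an edge leaving the territory in the second. These edges are distinct. By Claim~\ref{C:count}, some start is not blocked. Fix it, and let $(t_0,c,\dS)$ be the label of $p$.

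\begin{claim}\label{C:grid}
The territory contains vertices $z(i,j)$ of type $C$, carrying pairs $(t(i,j),c)$, such that the $t(i,j)$ form a framed rectangle. Writing $f^\delta(i,j)$ for $f^\delta(z(i,j))$, we have
\begin{equation}\label{E:grid}
\iota f^\dE(i,j)=f^\dW(i+1,j),\qquad \iota f^\dN(i,j)=f^\dS(i,j+1)
\end{equation}
whenever the indices lie in the rectangle.
\end{claim}

\begin{proof}[Proof of Claim~\ref{C:grid}]
Let $z$ be a vertex of the territory carrying $(t,c)$. Its four neighbors are regular. One is its parent and the others have parent $z$, so all lie in the territory. In particular \eqref{E:alpha} applies to each cell at $z$.

Suppose that $t_\delta\ne\#$, and that either $\delta=\dN$, or $\delta=\dE$ and $t_\dS=\#$. The neighbor $p'$ of type $B$ of $p^\delta(z)$ is regular. By (B2) its label is $(t',c,\bar\delta)$ with $t'_{\bar\delta}=t_\delta$. By (T1) and (T2), $t'\ne t_0$ and $\ent(t')=\bar\delta$, so $p'$ has parent $p^\delta(z)$. The neighbor $z'$ of type $C$ of $p'$ is then regular, carries $(t',c)$, and has parent $p'$. Moreover $\iota f^\delta(z)=f^{\bar\delta}(z')$. We call the passage from $z$ to $z'$ a \emph{move} in direction $\delta$. A move increases the number of generations from $p$, so there is no infinite sequence of moves.

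Let $z(0,0)$ be the neighbor of type $C$ of $p$. It is regular, carries $(t_0,c)$, and has parent $p$. Move east until the east color is $\#$. This gives row $0$.

Suppose that row $j$ has been built. By (T2), either all its north colors are $\#$, and we stop, or none is. In the second case, obtain $z(i,j+1)$ from $z(i,j)$ by a move north. For consecutive columns $i$ and $i+1$, equation \eqref{E:alpha} shows that $\alpha$ acts by
\[
f^\dW(i+1,j+1)\mapsto f^\dN(i+1,j)\mapsto f^\dE(i,j)\mapsto f^\dS(i,j+1)\mapsto\iota f^\dE(i,j+1).
\]
These cells have the same corner $A$. It is a neighbor of $p^\dN(z(i,j))$, so it is regular. Its degree is not $3$, because the label of $p^\dN(z(i,j))$ has direction $\dN$. Hence its degree is $4$, and $\iota f^\dE(i,j+1)=f^\dW(i+1,j+1)$. By (T2), the east and west colors of the new row equal $\#$ exactly at its two ends. By (B2), adjacent colors agree. The process stops, and the result is a framed rectangle.
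\end{proof}

Let $m\in K$ be the argument of this rectangle. Leave each cell $f_i^\delta=f^\delta(i,0)$, for $0\le i\le m$, through its side $\out(t(i,0),\delta)$. By \eqref{E:alpha} and \eqref{E:grid} we follow the cycle
\begin{equation}\label{E:loop}
f_0^\dW,\,f_0^\dS,\,f_1^\dW,\,f_1^\dS,\,\dots,\,f_m^\dW,\,f_m^\dS,\ f_m^\dE,\,f_m^\dN,\,\dots,\,f_0^\dE,\,f_0^\dN,\ f_0^\dW .
\end{equation}
Exactly $2m$ steps go from a side $4$ to a side $3$, and the others go from a side $5$ to a side $1$. By (C2), the channel $c$ appears in item (4) on each edge crossed. So $s_c$ increases by one at steps of the first kind, and is unchanged at the others. Therefore $2m=0$ in $\Z/n$.
\end{proof}

\begin{lemma}\label{L:complete}
There are a finite set $V$ and a family of views $(\theta_v)_{v\in V}$ with the following property. For each $n\in K$ there are a pentagonal sphere and tilings $f\mapsto[w_{f,v},s_{f,v}]$ of it by $\cT_n$, one for each $v\in V$, such that for every cell $f$ the family $(w_{f,v})_{v\in V}$ is a rearrangement of $(\theta_v)_{v\in V}$.
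\end{lemma}

\begin{proof}
Put
\[
V=\Sym(I)\times\bigl(\Sym(4)\times\Lambda\times\Z/4\times\Omega_B\times\Omega_C\bigr)^{17}.
\]
It suffices to construct the tilings so that, for uniform $v\in V$, the distribution of $w_{f,v}$ depends neither on $f$ nor on $n$.

\emph{The sphere.} Take a framed rectangle with argument $n$. Divide the surface of a large cube into unit squares. Place $24$ disjoint copies of the rectangle on it, preserving orientation, so that each corner of each face of the cube is the southwest corner of one copy.

Trisect each edge of the squares. Consider a square with center $z$ and corners $u_i$, $i\in\Z/4$, in counterclockwise order, and let $u_i,p_i,p'_i,u_{i+1}$ be the points along its $i$th side. Join $z$ to each $p_i$. This cuts the square into the pentagons $(z,p_i,p'_i,u_{i+1},p_{i+1})$, which we identify with $(C,B_1,B_2,A,B_3)$. Away from the vertices of the cube this is the Cairo tiling. Two pentagons meet in an edge, in a vertex, or not at all. So Steinitz's theorem \cite[Section~13.1]{Gr} gives a pentagonal sphere. The vertices of type $B$ and the eight vertices of the cube have degree $3$, and all other vertices have degree $4$.

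\emph{The maps $\sigma$.} We define certain sets of edges, called \emph{wires}. In each copy of the rectangle, the edges crossed by the cycle \eqref{E:loop} form a \emph{long} wire. Here $f_i^\delta$ is the cell of the square $(i,0)$ whose side $2$ lies on the side $\delta$ of that square. Each pair of edges of one cell which is not contained in a long wire is a wire. Finally $\{e\}$ is a wire for each edge $e$ of a long wire.

A wire \emph{meets} a cell if it contains one of its edges. Each cell meets $30$ wires: each of its ten pairs of sides is the trace of one wire, and each single side is the trace of four. A wire which is not long meets at most three cells, so it shares a cell with at most $87$ other wires. Give the channel $1$ to all long wires. Then give channels to the other wires one at a time, so that wires meeting the same cell have different channels. Now apply the permutation $\pi\in\Sym(I)$ given by $v$, and let $\sigma_f(c)$ be the set of sides of $f$ which lie in a wire of channel $c$. The maps $\sigma_f$ all have the same multiset of values, so each is uniform among the maps with this multiset.

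\emph{The labels.} If a square carries the Wang tile $t$ and its $i$th side has direction $\delta$, give $p_i$ the label $(t,\pi(1),\delta)$. The other vertices of type $B$ are blank.

\emph{The inputs.} Each vertex shares a cell with at most $16$ others. So the vertices can be divided into $17$ classes such that the five corners of each cell lie in different classes. Each vertex uses the coordinates of $v$ in the factor indexed by its class.

At a vertex of type $A$ and degree $k$, number the $k$ cells by the first $k$ values of the element of $\Sym(4)$. The triple $a$ of a cell $f$ consists of the numbers of $f,\alpha f,\alpha^2f$. At a vertex of type $B$ with label $\lambda$ and cells $f_1,f_2,f_3$, let $\eta$ be the element of $\Lambda$. Put $\xi_1=\eta$ in $f_1$, put $\xi_2=\lambda-\eta$ in $f_2$, and put $\xi_3=\lambda-\eta$ in $f_3$. At a vertex of type $C$, let $r$ be the element of $\Z/4$ in one fixed cell, and let it increase by one along $\rho$.

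Conditions (B1) and (B2) hold by construction, and so does (C1) or (C2). Both sides of (B3) say that the neighbor of type $A$ is a vertex of the cube. So the inputs around each vertex of type $B$ or $C$ form a point of $R_B$ or $R_C$. Define the pairs at this vertex by Lemma~\ref{L:private}(2), using its element of $\Omega_B$ or $\Omega_C$. This completes the views $w_{f,v}$, and items (1)--(3) of the colors agree along each edge.

\emph{The distribution.} Fix a cell. Given $\pi$, its entries $a,\xi_1,\xi_2,\xi_3,r$ are uniform, and they are independent because they come from different classes. No input and no $r$ depends on the coordinates in $\Omega_B$ and $\Omega_C$. So, given all other coordinates of $v$, the pairs at $B_1,B_2,B_3,C$ are independent and uniform on $Y_1^B(x)$, $Y_2^B(x)$, $Y_3^B(x)$ and $Y_r^C(x)$. This describes the distribution of $w_{f,v}$ without reference to $f$ or $n$.

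\emph{The vectors $s$.} Fix $v$ and a channel $c$. Item (4) prescribes the difference of $s_c$ across each edge of a wire of channel $c$. Different wires of this channel meet disjoint sets of cells. The cells meeting a wire which is not long are linked by it in a path, so there is no obstruction. Around a long wire the differences add up to $2n$, which is zero in $\Z/n$. Hence suitable $s_{f,v}$ exist.
\end{proof}

It remains to choose a polytope $G$, of dimension independent of $n$, whose automorphisms can permute $V$ and translate the vectors $s$.

\begin{theorem}\label{T:main}
There is an integer $d_0$ such that, for each $d\ge d_0$, no algorithm decides from the face lattice of a convex $d$-polytope whether it is a nonfacet.
\end{theorem}

\begin{proof}
Take $V$ and $(\theta_v)$ from Lemma~\ref{L:complete}. Let $n$ be an odd prime. Take a simplex whose facets are indexed by $V$, and for each element of $V\times I$ an $n$-gon whose edges are indexed cyclically by $\Z/n$. Let $G_n$ be their free sum. It is simplicial, it is not a simplex, and its dimension $g=|V|-1+2|V||I|$ does not depend on $n$. Put $d_0=2g+6$ and fix $d\ge d_0$.

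The facets of $G_n$ are indexed by the pairs $(v,j)$, where $v\in V$ and $j=(j_u)_{u\in V}$ with $j_u\in(\Z/n)^I$. Define a family $\tau^n$ of tiles of $\cT_n$ by
\[
\tau^n_{(v,j)}=[\theta_v,j_v],
\]
and number the colors. Since $(\theta_v)$ is a fixed finite object, Lemma~\ref{L:blocks} shows that the face lattice of $P_d(\tau^n)$ is computable from $n$. We prove that $P_d(\tau^n)$ is a nonfacet if and only if $n\notin K$. This is enough, as $K$ is not recursive.

Assume that $P_d(\tau^n)$ is not a nonfacet. By Lemmas~\ref{L:necessary} and~\ref{L:sound}, $n$ divides $2m$ for some $m\in K$. Both $n$ and $m$ are odd primes, so $n=m\in K$.

Conversely let $n\in K$, and take the tilings of Lemma~\ref{L:complete}. For each cell $f$ choose a permutation $\beta$ of $V$ with $w_{f,v}=\theta_{\beta v}$ for all $v$. Let $\gamma_f$ be the automorphism of $G_n$ which acts on the simplex by $\beta$, and sends the polygon $(u,c)$ to the polygon $(\beta u,c)$ with a rotation by the coordinate $c$ of $s_{f,u}$. Then $\gamma_f(v,j)=(\beta v,j')$, where $j'_{\beta u}=j_u+s_{f,u}$. Hence
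\[
\tau^n_{\gamma_f(v,j)}=[w_{f,v},\,s_{f,v}+j_v].
\]
For fixed $(v,j)$ this is a tiling, since the same vector $j_v$ has been added in every cell. By Lemma~\ref{L:sufficient}, $P_d(\tau^n)$ is not a nonfacet.
\end{proof}

The theorem has a dual form and a quantitative consequence.

\begin{corollary}
Let $d\ge d_0$.
\begin{enumerate}
\item No algorithm decides, given a $d$-polytope $P$, whether some $(d+1)$-polytope has all its vertex figures isomorphic to $P$.
\item For every computable function $b$ there is a $d$-polytope, with $N$ vertices say, which is the facet type of an equifacetted polytope, but of none with at most $b(N)$ facets.
\end{enumerate}
\end{corollary}

\begin{proof}
Polarity turns Theorem~\ref{T:main} into (1). The $(d+1)$-polytopes with a bounded number of facets have finitely many combinatorial types, which can be computed \cite[Section~5.5]{Gr}. If (2) failed for some $b$, inspecting this list would decide whether a given polytope is a nonfacet.
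\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar}
D. Barnette, \emph{A simple $4$-dimensional nonfacet}, Israel J. Math. \textbf{7} (1969), 16--20.

\bibitem{CPS}
F. Castillo, G. Pineda-Villavicencio, and J.~A. Samper, \emph{Equifacetted polytopes whose facets are products of simplices: The simplicial prism case}, preprint (2026), arXiv:2610.32035.

\bibitem{ES}
G. Ewald and G.~C. Shephard, \emph{Stellar subdivisions of boundary complexes of convex polytopes}, Math. Ann. \textbf{210} (1974), 7--16.

\bibitem{FKN}
U. Feige, J. Kilian, and M. Naor, \emph{A minimal model for secure computation}, Proc. 26th ACM Symposium on Theory of Computing (1994), 554--563.

\bibitem{Flag}
\emph{Finite affine systems for flag vectors of polytopes}, preprint (2026), arXiv:2612.21555.

\bibitem{GT}
R. Greenfeld and T. Tao, \emph{Undecidable translational tilings with only two tiles, or one nonabelian tile}, Discrete Comput. Geom. \textbf{70} (2023), 1652--1706.

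\bibitem{Gr}
B. Gr\"unbaum, \emph{Convex Polytopes}, second edition, Graduate Texts in Mathematics \textbf{221}, Springer, New York, 2003.

\bibitem{IKOS}
Y. Ishai, E. Kushilevitz, R. Ostrovsky, and A. Sahai, \emph{Zero-knowledge from secure multiparty computation}, Proc. 39th ACM Symposium on Theory of Computing (2007), 21--30.

\bibitem{Kal}
G. Kalai, \emph{On low-dimensional faces that high-dimensional polytopes must have}, Combinatorica \textbf{10} (1990), 271--280.

\bibitem{Pas}
A. Pasini, \emph{Four-dimensional football, fullerenes and diagram geometry}, Discrete Math. \textbf{238} (2001), 115--130.

\bibitem{PS}
M.~A. Perles and G.~C. Shephard, \emph{Facets and nonfacets of convex polytopes}, Acta Math. \textbf{119} (1967), 113--145.

\bibitem{Rob}
R.~M. Robinson, \emph{Undecidability and nonperiodicity for tilings of the plane}, Invent. Math. \textbf{12} (1971), 177--209.

\bibitem{Sch85}
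E. Schulte, \emph{The existence of non-tiles and non-facets in three dimensions}, J. Combin. Theory Ser. A \textbf{38} (1985), 75--81.

\bibitem{Sch10}
E. Schulte, \emph{Combinatorial space tiling}, arXiv:1005.3836 (2010).

\bibitem{Wang}
H. Wang, \emph{Proving theorems by pattern recognition II}, Bell System Tech. J. \textbf{40} (1961), 1--41.

\end{thebibliography}
\end{document}
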